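\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\E}{\mathbf{E}}
\newcommand{\musc}{\mu_{\mathrm{sc}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{$K_{2,3}$-free graphs as close to the semicircle law as random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
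Forey, Fres\'an, Kowalski and Wigderson found near-Ramanujan $K_{2,3}$-free graphs with $n$ vertices and degree $d\sim\sqrt n$ whose spectrum is within Wasserstein distance $O(d^{-1/3})$ of the semicircle law. We give graphs with the same properties, defined by a formula, for which the distance is $O(d^{-2/5})$. We then construct, in deterministic polynomial time, graphs for which it is $(\log d)^{O(1)}/d$. Up to the logarithmic factor, this is the distance for a random graph of the same density. We also show that the degree $(1+o(1))\sqrt n$ cannot be increased.
\end{abstract}

\maketitle

\section{Introduction}

A regular graph is usually called pseudorandom when its non-trivial eigenvalues are as small as those of a random graph. A more demanding requirement is that the whole spectrum resemble that of a random graph, and so follow the semicircle law
\[
\musc=\frac1{2\pi}\sqrt{4-x^2}\,dx\qquad\text{on }[-2,2].
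\]
For a $d$-regular graph $\Gamma$ with eigenvalues $d=\lambda_1\geq\dots\geq\lambda_n$, we measure the resemblance by the Wasserstein distance $W_1(\mu_\Gamma,\musc)$, where
\[
\mu_\Gamma=\frac1{n-1}\sum_{i\geq2}\delta_{\lambda_i/\sqrt d},\qquad
W_1(\mu,\nu)=\sup_{f\ 1\text{-Lipschitz}}\Bigl|\int f\,d\mu-\int f\,d\nu\Bigr|.
\]
Graphs may have loops, each contributing $1$ to the degree. We call a graph \emph{$K_{2,t+1}$-free} if any two distinct vertices have at most $t$ common neighbours.

Forey, Fres\'an, Kowalski and Wigderson \cite[Th.\,1.1]{FFKW} showed that a semicircular spectrum is compatible with a very non-random local structure. For each prime power $q$, they gave a $K_{2,3}$-free graph with $q^2$ vertices and degree $q-1$, with non-trivial eigenvalues bounded by $2\sqrt q$, such that
\begin{equation}\label{eq-old}
W_1(\mu_\Gamma,\musc)=O(q^{-1/3}).
\end{equation}
For a random graph of this density, the deviation from the semicircle law is of order $q^{-1}$ (see Section~\ref{sec-discussion}). The purpose of this paper is to close the gap between these two rates. The first step is a change of graph.

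\begin{theorem}\label{th-formula}
Let $p\geq5$ be a prime. In the group $\Ff_p\times\Ff_p^\times$, written additively, let
\[
S=\Bigl\{\Bigl(v,\frac{v+1}{v-1}\Bigr)\,\Big|\,v\in\Ff_p,\ v\neq\pm1\Bigr\}.
\]
Let $\Gamma_p$ be the graph on this group in which $g$ and $g'$ are adjacent when $g+g'\in S$. It has $p(p-1)$ vertices, is regular of degree $p-2$, and has the following properties.
\begin{enumerate}
\item It is $K_{2,3}$-free.
\item Its non-trivial eigenvalues satisfy $|\lambda|\leq2\sqrt p$.
\item We have $W_1(\mu_{\Gamma_p},\musc)=O(p^{-2/5})$.
\end{enumerate}
\end{theorem}

Our main result is that the rate of a random graph is reached by deleting a vanishing proportion of the edges of $\Gamma_p$. We write $m_\mu(z)=\int(x-z)^{-1}d\mu(x)$ for the Stieltjes transform of a measure $\mu$, and $\Cc^+$ for the upper half-plane.

\begin{theorem}\label{th-main}
There are an absolute constant $C$ and a deterministic algorithm as follows. Given a large enough prime $p$ and a divisor $r$ of $p-1$ with $(\log p)^3\leq r\leq p^{1/10}$, the algorithm computes in time $p^{O(1)}$ a spanning subgraph $\Gamma$ of $\Gamma_p$, regular of degree $d=(1-1/r)(p-1)$, with the following properties.
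\begin{enumerate}
\item It is $K_{2,3}$-free.
\item Its non-trivial eigenvalues satisfy $|\lambda|\leq(2+O(r^{-1/2}\log p))\sqrt d$.
\item We have $W_1(\mu_\Gamma,\musc)=O(r^C/p)$.
\item The local semicircle law
\begin{equation}\label{eq-local}
|m_{\mu_\Gamma}(z)-m_{\musc}(z)|\ll\frac{r^C}p\Bigl(\frac1{\im z}+\frac1{|z^2-4|^{3/2}}\Bigr)
\end{equation}
holds for all $z\in\Cc^+$.
\end{enumerate}
In particular, for every $n$, one can construct in polynomial time a $K_{2,3}$-free graph with $(1+o(1))n$ vertices, regular of degree $d=(1+o(1))\sqrt n$, with non-trivial eigenvalues bounded by $(2+o(1))\sqrt d$, such that
\[
W_1(\mu_\Gamma,\musc)\leq\frac{(\log d)^{O(1)}}d.
\]
\end{theorem}

For the last assertion, take $r=\lceil(\log n)^3\rceil$. The Siegel--Walfisz theorem provides a prime $p\equiv1\pmod r$ with $p\sim\sqrt n$.

\begin{remark}
Some comments on these statements are in order.
\begin{enumerate}
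\item The densest $K_{2,3}$-free graphs have degree $(\sqrt2+o(1))\sqrt n$, by a theorem of F\"uredi \cite{Fu}. The factor $\sqrt2$ cannot be recovered here: Theorem~\ref{th-density} shows that a semicircular spectrum forces $d\leq(1+o(1))\sqrt n$. It also determines the corresponding threshold for $C_4$-free graphs.
\item Theorem~\ref{th-formula} is explicit in the same sense as \cite{FFKW}. Theorem~\ref{th-main} is explicit in the algorithmic sense only. Both use prime fields.
\item We have not tried to optimize $C$. We also do not claim that $1/d$ is a lower bound for all $K_{2,3}$-free graphs. The only general lower bound we know is $W_1\gg1/n$, which holds for any measure with $n$ atoms.
\end{enumerate}
\end{remark}

Section~\ref{sec-discussion} describes earlier work and the ideas of the proofs. Section~\ref{sec-formula} proves Theorem~\ref{th-formula}, by way of an estimate for moments of character sums that is needed again later. Section~\ref{sec-local} proves a deterministic local law for matrices with entries of modulus one, and Section~\ref{sec-main} combines the two to prove Theorem~\ref{th-main}. Section~\ref{sec-variants} treats the density and the $C_4$-free case. Implied constants are absolute unless otherwise indicated.

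\section{Discussion and historical background}\label{sec-discussion}

\subsection{How close is a random graph?}
Let $B$ be the adjacency matrix of an Erd\H os--R\'enyi graph with $n$ vertices and expected degree $d\asymp\sqrt n$, centered and scaled so that its entries have variance $1/n$. Counting closed walks gives
\[
\E\,\tfrac1n\Tr B^2=1+O(1/n),\qquad \E\,\tfrac1n\Tr B^4=2+1/d+O(1/n),
\]
with fluctuations of size $O((nd)^{-1/2})$. The norm of $B$ is bounded with high probability, so no rescaling brings its spectrum within $o(1/d)$ of $\musc$. The correction of order $1/d$ is described precisely by Lee and Schnelli \cite{LS}. This is why we regard $1/d$ as the natural target.

\subsection{History}
Earlier constructions with a semicircular limit include graphs of large girth and slowly growing degree, through McKay's theorem \cite{McK}, and the dense matrices of Soloveychik, Xiang and Tarokh \cite{SXT}; see \cite[\S2.2]{FFKW}. At degree $\sqrt n$, we know of the following quantitative results.
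\begin{enumerate}
\item The eigenvalues of the graphs of \cite{FFKW} are, up to sign, Kloosterman or Birch sums. The bound \eqref{eq-old} comes from Katz's estimates for these sums, through the work of Kowalski and Untrau \cite{KU}.
\item Rahimi \cite{Ra} showed that the exponent $1/3$ is the best that moment bounds of Katz's type can give. He also proved that the distribution of Kloosterman sums is at distance more than $q^{-1/2}/10$ from $\musc$ when $3\nmid q$.
\item The jacobian graphs of \cite{FFKW2} form a much larger family of examples. The rate proved for them is $O(1/\log q)$.
\end{enumerate}

\subsection{The ideas of the proofs}
Kloosterman sums depend essentially on one parameter. The eigenvalues of $\Gamma_p$ depend on two, an additive and a multiplicative character. These sums appear in work of Kurlberg, Rosenzweig and Rudnick \cite{KRR}, and Katz \cite[Ch.\,14]{KaCE} proved their equidistribution as the multiplicative character varies. We prove square-root cancellation in \emph{both} parameters for the even Chebyshev moments, with polynomial dependence on the order of the moment. To do so, we write the moments as sums of the M\"obius function of $\Ff_p[v]$, which we interpret through the sign representation, as in the work of Sawin \cite{Sa}. A parity argument on weights then removes the one term that would be too large.

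Moments of high order remain out of reach of this method. However, deleting a few edges at random acts on the spectrum as a free convolution with a small semicircle, and this damps them. We analyse the deletion by following the resolvent along characteristics, as Huang and Landon \cite{HL} and von Soosten and Warzel \cite{vSW} do for random matrices. The random choices are then replaced by greedy ones, using matrix pessimistic estimators in the style of Wigderson and Xiao \cite{WX}. Other derandomizations in free probability, with applications to near-Ramanujan graphs, are due to Wang, Lau and Zhou \cite{WLZ}.

\section{Proof of Theorem \ref{th-formula}}\label{sec-formula}

\subsection{The spectrum}
Let $G=\mathbf G_a\times\Gm$ and $\mathcal C=\Aa^1\setminus\{\pm1\}$, and define $\iota\colon\mathcal C\to G$ by $\iota(v)=(v,\frac{v+1}{v-1})$. Then $\iota(-v)=-\iota(v)$. Let $q$ be a power of $p$. In this section, $f$ denotes a monic polynomial in $\Ff_q[v]$ with $f(\pm1)\neq0$. Summing $\iota$ over its roots gives
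\[
\iota(f)=\bigl(\text{sum of the roots of }f,\ f(-1)/f(1)\bigr)\in G(\Ff_q).
\]
In degree $2$, we have
\begin{equation}\label{eq-quad}
\iota(v^2-xv+c)=\Bigl(x,\frac{c+1+x}{c+1-x}\Bigr).
\end{equation}
If $x\neq0$, the second coordinate takes each value in $\Ff_q^\times\setminus\{1\}$ once. If $x=0$, all $q-1$ admissible values of $c$ give the identity of $G$. So a non-zero element is a sum of two elements of $S$ in at most one way, up to order. Since $S=-S$, it is a difference of two elements of $S$ in at most two ways. This proves Theorem~\ref{th-formula}\,(1).

Fix a non-trivial additive character $\psi$ of $\Ff_q$. The characters of $G(\Ff_q)$ are the maps $\gamma(x,y)=\psi(tx)\chi(y)$, and we write $\gamma=(t,\chi)$. Set
\[
\widehat S(\gamma)=\sum_{v\in\mathcal C(\Ff_q)}\gamma(\iota(v))\in\mathbf R,\qquad
L(\gamma,T)=\sum_f\gamma(\iota(f))T^{\deg f}.
\]
In each degree $\geq3$, the elements $\iota(f)$ are uniformly distributed. With \eqref{eq-quad}, this gives
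\begin{equation}\label{eq-L}
L(\gamma,T)=\begin{cases}
1+\widehat S(\gamma)T+qT^2&t\neq0,\ \chi\neq1,\\
(1-\psi(t)T)(1-\psi(-t)T)&t\neq0,\ \chi=1,\\
1-T&t=0,\ \chi\neq1,\\
(1-T)^2/(1-qT)&t=0,\ \chi=1.
\end{cases}
\end{equation}
By Weil's theorem, $|\widehat S(\gamma)|\leq2\sqrt q$ for $\gamma\neq1$. The adjacency operator of $\Gamma_p$ sends $\gamma$ to $\widehat S(\gamma)\bar\gamma$. Its eigenvalues are therefore $\widehat S(\gamma)$ for real $\gamma$, and $\pm\widehat S(\gamma)$ for each pair $\{\gamma,\bar\gamma\}$ of non-real characters. This proves Theorem~\ref{th-formula}\,(2).

Define the Chebyshev polynomials by $\sum_kU_k(x)T^k=(1-xT+T^2)^{-1}$. They are orthonormal for $\musc$, and $|U_k|\leq k+1$ on $[-2,2]$. For $g\in G(\Ff_p)$, let
\[
K_k(g)=\frac1{p(p-1)}\sum_{\gamma=(t,\chi),\ t\neq0}U_k\Bigl(\frac{\widehat S(\gamma)}{\sqrt p}\Bigr)\overline{\gamma(g)}.
\]

\begin{proposition}\label{pr-moments}
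For all $k\geq1$ and $g\in G(\Ff_p)$, we have $K_k(g)\ll k^2p^{-1}$ if $k$ is even, and $K_k(g)\ll k^2p^{-1/2}$ if $k$ is odd.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th-formula}\,(3)]
Let $\mu$ be the empirical measure of the numbers $\pm\widehat S(t,\chi)/\sqrt p$ with $t\neq0$. Then $W_1(\mu,\mu_{\Gamma_p})\ll1/p$. For $k\geq1$, the integral $\int U_k\,d\mu$ vanishes if $k$ is odd, and it equals $\frac p{p-1}K_k(0)\ll k^2/p$ if $k$ is even.

Let $\varphi$ be $1$-Lipschitz. Convolving $\varphi(2\cos\theta)$ with the Jackson kernel gives a polynomial $\sum_{k\leq T}a_k\cos k\theta$ within $O(1/T)$ of it, with $\sum k^2|a_k|^2\ll1$. Since $2\cos k\theta=(U_k-U_{k-2})(2\cos\theta)$ for $k\geq1$, with $U_{-1}=0$, we get
\[
\int\varphi\,d(\mu-\musc)\ll\frac1T+\sum_{k\leq T}|a_k|\frac{k^2}p\ll\frac1T+\frac{T^{3/2}}p.
\]
We take $T=p^{2/5}$.
\end{proof}

\subsection{Reduction to M\"obius sums}
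Let $c_k(\gamma)$ be the coefficient of $T^k$ in $1/L(\gamma,T)$. With $\mu(f)$ denoting the M\"obius function, set
\[
M_k(g;q)=\sum_{\deg f=k,\ \iota(f)=g}\mu(f)=\frac1{q(q-1)}\sum_\gamma c_k(\gamma)\overline{\gamma(g)}.
\]
In the four cases of \eqref{eq-L}, the coefficient $c_k(\gamma)$ equals
\begin{equation}\label{eq-ck}
(-1)^kq^{k/2}U_k\bigl(\widehat S(\gamma)/\sqrt q\bigr),\qquad \sum_{j=0}^k\psi((k-2j)t),\qquad1,\qquad k+1-kq.
\end{equation}
Hence
\begin{equation}\label{eq-KM}
K_k(g)=(-1)^kp^{-k/2}M_k(g;p)+O(k/p).
\end{equation}
Proposition~\ref{pr-moments} follows for $k=1$, and it is trivial for $k\geq p$. From now on, we assume $2\leq k<p$ and fix $g=(x,y)\in G(\Ff_p)$. We write $\nu_k(x)\in\{0,1\}$ for the number of $j\in\{0,\dots,k\}$ with $k-2j=x$ in $\Ff_p$.

The symmetric group $\mathfrak S_k$ acts on the varieties
\[
X=\Bigl\{(v_i)\in\mathcal C^k\,\Big|\,\sum\iota(v_i)=g\Bigr\}\ \subset\ Y=\Bigl\{(v_i)\in\mathcal C^k\,\Big|\,\sum v_i=x\Bigr\}.
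\]
Cohomology will be taken over $\overline{\Ff}_p$, with $\overline{\mathbf Q}_l$-coefficients for a prime $l\neq p$. Let $H^i$ be the part of $H^i_c(X)$ on which $\mathfrak S_k$ acts by the sign character. Frobenius permutes the roots of a squarefree $f$ of degree $k$ with sign $(-1)^k\mu(f)$, while a tuple with a repeated entry is fixed by a transposition. So the trace formula gives
\begin{equation}\label{eq-trace}
M_k(g;q)=(-1)^k\sum_i(-1)^i\Tr(\mathrm{Fr}_q\mid H^i).
\end{equation}
By Deligne's theorem \cite[Th.\,3.3.1]{De}, $H^i$ is mixed of integer weights $\leq i$. In view of \eqref{eq-KM}, Proposition~\ref{pr-moments} therefore follows from the next three lemmas.

\begin{lemma}\label{lm-vanish}
We have $H^i=0$ unless $i\in\{k-2,k-1\}$, and $\dim H^{k-1}\leq k$.
\end{lemma}

\begin{lemma}\label{lm-parity}
All weights of $H^{k-1}$ are even. In particular, they are $\leq k-2$ if $k$ is even.
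\end{lemma}

\begin{lemma}\label{lm-euler}
We have $\sum_i(-1)^i\dim H^i\ll k^2$.
\end{lemma}

\subsection{Proofs of the lemmas}
Let $\pi\colon Y\to\Gm$ be the map $\prod\frac{v_i+1}{v_i-1}$, and let $\cH^i$ be the sign part of $R^i\pi_!\overline{\mathbf Q}_l$. The stalk of $\cH^i$ at $y$ is $H^i$.

\begin{proof}[Proof of Lemma~\ref{lm-vanish}]
The variety $Y$ is smooth and affine of dimension $k-1$, and so is the complement of any fibre of $\pi$, unless it is empty. Their compactly supported cohomology vanishes below degree $k-1$. By excision, $\cH^i=0$ for $i<k-2$.

For a Kummer sheaf $\cL_\chi$ of finite order on $\Gm$, let $V^j_\chi$ be the sign part of $H^j_c(Y,\pi^*\cL_\chi)$. We claim that
\begin{enumerate}
\item[(a)] $V_\chi^j=0$ for $j>k$, for every $\chi$;
\item[(b)] if $\chi\neq1$, then $V^j_\chi=0$ for $j\neq k-1$, and $\dim V_\chi^{k-1}\leq k$.
\end{enumerate}
Let $\mathcal F_\chi$ be the sheaf on $\Aa^1$ whose stalk at $t$ is $H^1_c(\mathcal C,\cL_{\psi(tv)}\otimes\cL_{\chi((v+1)/(v-1))})$. The corresponding $H_c^0$ vanishes, and so does $H^2_c$, except when $t=0$ and $\chi=1$, in which case it has dimension $1$. We detect the equation $\sum v_i=x$ by integrating $\cL_{\psi(t(\sum v_i-x))}$ over $t$. By the K\"unneth formula, this gives
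\[
V^j_\chi\simeq H_c^{j+2}(\Aa^1,\mathcal K\otimes\cL_{\psi(-tx)}),
\]
where the complex $\mathcal K$ has cohomology sheaf $\Sym^k\mathcal F_\chi$ in degree $k$. Its only other cohomology sheaf occurs for $\chi=1$, lies in degree $k+1$, and is supported at $t=0$. This proves (a).

Let $\chi\neq1$. Then $\mathcal F_\chi$ is the Fourier transform of a tame middle extension sheaf of rank $1$ that is ramified at $\pm1$. By the theory of the Fourier transform (\cite[Ch.\,8]{KaGKM}, \cite[Ch.\,7]{KaESDE}), it is a geometrically irreducible middle extension whose slopes at $\infty$ are $\leq1$. By \eqref{eq-L}, it has rank $2$ on $\Gm$, with geometrically trivial determinant, and its stalk at $0$ has dimension $1$. So inertia at $0$ acts unipotently and non-trivially. An irreducible algebraic subgroup of $\mathrm{SL}_2$ containing a non-trivial unipotent element is $\mathrm{SL}_2$. Thus $\Sym^k\mathcal F_\chi\otimes\cL_{\psi(-tx)}$ is geometrically irreducible of rank $k+1\geq2$ on $\Gm$, and it has no punctual sections. Its $H^0_c$ and $H^2_c$ vanish. By the Grothendieck--Ogg--Shafarevich formula, its $H^1_c$ has dimension $\mathrm{Swan}_\infty-1\leq k$. This proves (b).

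Now consider the spectral sequence $H^a_c(\Gm,\cH^i\otimes\cL_\chi)\Rightarrow V_\chi^{a+i}$. For all but finitely many $\chi$, the terms with $a=2$ vanish, and it degenerates. For such a $\chi\neq1$, claim (b) has two consequences. First, $\cH^i$ has no punctual sections unless $i=k-1$, and those of $\cH^{k-1}$ form a space of dimension $\leq k$. Second, for $i\geq k-1$, the quotient $\mathcal N^i$ of $\cH^i$ by its punctual part has Euler characteristic $0$. By the Grothendieck--Ogg--Shafarevich formula, $\mathcal N^i$ is then lisse and tame on $\Gm$. Its monodromy is quasi-unipotent, so it is geometrically a successive extension of Kummer sheaves of finite order.

Suppose that $\mathcal N^i\neq0$ for some $i\geq k-1$. Then $H^2_c(\Gm,\cH^i\otimes\cL_\chi)\neq0$ for some $\chi$. The only differential that can reach this group comes from $H^0_c(\Gm,\cH^{i+1}\otimes\cL_\chi)=0$. So $V_\chi^{i+2}\neq0$, contradicting (a). We conclude that $\cH^i=0$ for $i\geq k$, and that $\cH^{k-1}$ is punctual of total dimension $\leq k$.
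\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm-parity}]
For a mixed sheaf $\mathcal A$ on $\Gm$ over $\Ff_p$, let
\[
e_{\rm odd}(\mathcal A)=\sum_a(-1)^a\dim H^a_c(\Gm,\mathcal A)_{\rm odd},
\]
where the subscript denotes the part of odd weight. This is additive in exact sequences.

We claim that $e_{\rm odd}(\mathcal A)\leq0$ if $\mathcal A$ has no punctual sections. Let $j$ be the inclusion of a dense open set on which $\mathcal A$ is lisse, so that $\mathcal A\subset j_*j^*\mathcal A$. Intersecting $\mathcal A$ with the direct images of a Jordan--H\"older filtration of $j^*\mathcal A$, we reduce to the case where $j^*\mathcal A$ is irreducible. The claim is clear if $H^2_c(\Gm,\mathcal A)=0$. Otherwise, $\mathcal A$ is a subsheaf, with punctual quotient, of a geometrically constant sheaf $\mathcal B$ of rank $1$. Then $e_{\rm odd}(\mathcal A)\leq e_{\rm odd}(\mathcal B)$. The groups $H^1_c(\Gm,\mathcal B)$ and $H^2_c(\Gm,\mathcal B)$ are lines whose weights differ by $2$, so $e_{\rm odd}(\mathcal B)=0$. This proves the claim.

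By \eqref{eq-ck}, the sum
\[
\sum_{y'\in\Ff_q^\times}M_k((x,y');q)=\frac1q\sum_{t\in\Ff_q}\psi(-tx)c_k(t,1)=\nu_k(x)-k
\]
does not depend on $q$. Hence all Frobenius eigenvalues other than $1$ cancel in the alternating sum of the groups $H_c^a(\Gm,\cH^i)$. In particular, $e_{\rm odd}(\cH^{k-1})=e_{\rm odd}(\cH^{k-2})$. We saw that $\cH^{k-2}$ has no punctual sections, so this number is $\leq0$. As $\cH^{k-1}$ is punctual, its stalks have no odd weights.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm-euler}]
Let $\Pi_k(g;q)$ be the number of $v\in\mathcal C(\Ff_{q^k})$ with $\sum_{0\leq j<k}\iota(v^{q^j})=g$. Its Fourier transform in $g$ is the coefficient $\pi_k(\gamma)$ of $T^k$ in $TL'/L$. In the four cases of \eqref{eq-L}, the quantity $\pi_k+c_k-qc_{k-2}$ equals
\[
0,\qquad(1-q)c_{k-2}(t,1),\qquad-q,\qquad q^k+(k-2)q^2-(2k-1)q+k-1.
\]
Fourier inversion gives
\begin{equation}\label{eq-rec}
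\Pi_k(g;q)+M_k(g;q)-qM_{k-2}(g;q)=\sum_{j=0}^{k-2}q^j+k-2-\nu_{k-2}(x)-\mathbf 1_{y=1}.
\end{equation}
Put $q=p^a$. Each term of \eqref{eq-rec} is a finite linear combination of functions $a\mapsto\alpha^a$ with $\alpha\neq0$. So the identity, which holds for all $a\geq1$, extends to $a=0$.

By \eqref{eq-trace}, the value of $M_k$ at $a=0$ is $e_k=(-1)^k\sum(-1)^i\dim H^i$. Next, $\Pi_k(g;q)$ is the trace of $\sigma\,\mathrm{Fr}_q$ on $H^*_c(X)$, for a $k$-cycle $\sigma$, so its value at $a=0$ is the trace of $\sigma$. An automorphism of finite order prime to $p$ has trace equal to the Euler characteristic of its fixed locus \cite[Th.\,3.2]{DL}. Here the fixed locus has at most one point, given by $v_i=x/k$. Thus $e_k-e_{k-2}=O(k)$. Since $|e_0|,|e_1|\leq1$, the lemma follows.
\end{proof}

\section{A deterministic local law}\label{sec-local}

\subsection{Statement}
For a compactly supported probability measure $\mu$ and $\tau>0$, let $\mu\boxplus\mathrm{sc}_\tau$ be its free convolution with the semicircle law of variance $\tau$. We use the following facts, for which see \cite{Bi}. The map $\omega\mapsto\omega-\tau m_\mu(\omega)$ is a conformal bijection onto $\Cc^+$ from the set of $\omega\in\Cc^+$ that it sends into $\Cc^+$, and on this set
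\begin{equation}\label{eq-subord}
m_{\mu\boxplus\mathrm{sc}_\tau}(\omega-\tau m_\mu(\omega))=m_\mu(\omega).
\end{equation}
Moreover $|m_{\mu\boxplus\mathrm{sc}_\tau}|\leq\tau^{-1/2}$, and the support of $\mu\boxplus\mathrm{sc}_\tau$ lies within $2\sqrt\tau$ of that of $\mu$.

Let $N$ be large and $\ell=\log N$. The letter $e$ runs over the unordered pairs $\{x,y\}$ of elements of $\{1,\dots,N\}$, with $x=y$ allowed. For each $e$, we are given a non-empty set $\Omega_e$ of at most $N$ labels, and $\E_a$ denotes the average over $a\in\Omega_e$. A \emph{labelling} is an element $J$ of $\prod_e\Omega_e$. For a complex symmetric $N\times N$ matrix $\Phi$, let
\[
[\Phi]=\begin{pmatrix}0&\Phi\\ \overline\Phi&0\end{pmatrix}.
\]
This Hermitian matrix has rows indexed by $1,\dots,N,1',\dots,N'$, and we set $x''=x$. Exchanging primed and unprimed indices transposes it, so its resolvent $R$ satisfies $R_{x'x'}=R_{xx}$.

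A \emph{block} consists of a symmetric matrix $\Phi_0$ with $\|\Phi_0\|\leq N$ and of functions $\phi_e\colon\Omega_e\to\Cc$ of modulus $1$. We set
\[
\alpha_e=\E_a\phi_e(a),\quad\beta_e=\E_a\phi_e(a)^2,\quad\xi_e=\phi_e(J_e)-\alpha_e,\quad H(J)=[\Phi_0+\xi/\sqrt N].
\]
The block is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(B1)] The number $\theta=\frac1N\sum_y|\alpha_{xy}|^2$ does not depend on $x$. Moreover $\theta\leq\ell^{-2}$, and $\frac1N\sum_y|\beta_{xy}|^2\leq\ell^{-2}$ for all $x$.
\item[(B2)] For each $\omega\in\Cc^+$, the matrix $R^0=([\Phi_0]-\omega)^{-1}$ has constant diagonal, and $\sum_i|R^0_{ii'}|^2\leq4\sum_j|R^0_{1j}|^2$.
\end{enumerate}
All numerical data are assumed to be computable to any inverse polynomial precision in polynomial time.

\begin{proposition}\label{pr-local}
Given at most $N^2$ admissible blocks, one can compute in deterministic time $N^{O(1)}$ a labelling $J$ such that, for each block and all $z\in\Cc^+$,
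\begin{equation}\label{eq-ll}
|m_{\mu_J}(z)-m_{\mu_0\boxplus\mathrm{sc}_{1-\theta}}(z)|\ll\frac{\ell^{60}}{N\im z},
\end{equation}
where $\mu_J$ and $\mu_0$ are the empirical spectral measures of $H(J)$ and $[\Phi_0]$.

Suppose that we are also given orthogonal projections $P_e$ of size at most $N^3$ with $\|\sum P_e\|\leq N$, and Hermitian matrices $M_{e,a}=P_eM_{e,a}P_e$ of norm $\leq1$. Then we can ensure in addition that
\begin{equation}\label{eq-norm}
\Bigl\|\sum_e(M_{e,J_e}-\E_aM_{e,a})\Bigr\|\ll\ell\sqrt N.
\end{equation}
\end{proposition}

\subsection{The algorithm}
The algorithm imitates the random process in which each label is resampled at rate $1/(2s)$, as $s$ runs from $s_0=N^{-10}$ to $1$. Let $F(s,J)$ be a function with values in $\Cc$ or in Hermitian matrices. Let $\nabla_{e,a}F$ be the change in $F$ when $J_e$ is replaced by $a$, and set
\[
\cD F=\partial_sF+\frac1{2s}\sum_e\E_a\nabla_{e,a}F,\quad
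\cQ F=\Bigl\|\frac1{2s}\sum_e\E_a|\nabla_{e,a}F|^2\Bigr\|,\quad
\nabla^*F=\max_{e,a}\|\nabla_{e,a}F\|.
\]

\begin{lemma}\label{lm-path}
Fix $A>0$. Consider at most $N^A$ such functions, of matrix size at most $N^A$, which together with their first two $s$-derivatives are bounded by $N^A$. One can compute in time $N^{O_A(1)}$ a right-continuous step function $s\mapsto J_s$ such that, along this path, each $F$ satisfies for all $s$
\begin{equation}\label{eq-path}
\Bigl\|F(s)-F(s_0)-\int_{s_0}^s\cD F\Bigr\|\ll_A\ell\Bigl(\sup_{[s_0,s)}\nabla^*F+\Bigl(\int_{s_0}^s\cQ F\Bigr)^{1/2}+N^{-10}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Taking real and imaginary parts, we may assume that each $F$ is Hermitian. Divide $[s_0,1]$ into steps of length $h$, a sufficiently small negative power of $N$. Start from any labelling. Consider the Markov chain which, in the step starting at $s$, replaces $J_e$ by $a$ with probability $h/(2s|\Omega_e|)$ for each $(e,a)$, and otherwise does nothing.

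Conditionally on the past, the increment of $F$ has mean $h\,\cD F+O(h^2N^{O_A(1)})$. The centered increment $Z$ satisfies
\[
\|Z\|\leq\nabla^*F+hN^{O_A(1)},\qquad\|\E Z^2\|\leq h\,\cQ F+h^2N^{O_A(1)}.
\]
Let $\lambda$ run over the powers of $2$ between $N^{-10}$ and a sufficiently large power of $N$. Put $Z_\lambda=Z$ if all possible values of $Z$ in the current step have norm $\leq\lambda$, and $Z_\lambda=0$ otherwise. With sums taken over the steps performed so far, consider
\[
\Tr\exp\Bigl(\pm\lambda^{-1}\sum Z_\lambda\Bigr)\cdot\exp\Bigl(-\lambda^{-2}\sum\|\E Z_\lambda^2\|\Bigr).
\]
This is a supermartingale, by the Golden--Thompson inequality and the bound $e^u\leq1+u+u^2$ for $|u|\leq1$. So is its sum over $F$, $\lambda$ and the sign, whose initial value is $N^{O_A(1)}$.

Each step has at most $N^3+1$ outcomes. We choose one that increases this sum by at most $h$, which allows for rounding errors. The sum then stays below $N^{O_A(1)}$, and so at all times
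\[
\Bigl\|\sum Z_\lambda\Bigr\|\leq O_A(\lambda\ell)+\lambda^{-1}\sum\|\E Z^2\|.
\]
Take $\lambda$ between two and four times the bracket on the right of \eqref{eq-path}. Then $Z_\lambda=Z$ up to time $s$, and \eqref{eq-path} follows.
\end{proof}

\subsection{Proof of Proposition \ref{pr-local}}
We use one path for all the functions introduced below, and output $J=J_1$. The function $\sqrt s\sum_e(M_{e,J_e}-\E_aM_{e,a})$ has $\cD=0$, $\nabla^*\leq2$ and $\cQ\leq2N$, which gives \eqref{eq-norm}. We now fix a block and prove \eqref{eq-ll}. We write $\langle\,\cdot\,\rangle=\frac1{2N}\Tr$.

\medskip\noindent\emph{Step 1: characteristics.}
Let $v=1-\theta$, $\mu_s=\mu_0\boxplus\mathrm{sc}_{vs}$ and $H_s=[\Phi_0+\sqrt{s/N}\,\xi]$. For $\omega\in\Cc^+$, put
\[
m=m_{\mu_0}(\omega),\qquad\rho=\im m,\qquad z_s=\omega-vsm,\qquad\eta_s=\im z_s.
\]
Let $\cU$ be the set of $\omega$ with $\eta_1>0$ and $N\eta_1(\eta_1+\rho)\geq\ell^{60}$. For $\omega\in\cU$, we have $m_{\mu_s}(z_s)=m$ by \eqref{eq-subord}.

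Each set $z_s(\cU)$ is stable under moving upwards. Indeed, write $w=z_s$, $\eta=\im w$ and $\rho=\im m_{\mu_s}(w)$. As $w$ moves upwards, $\eta\rho$ increases and $\rho/\eta$ decreases. Hence $c=1-v(1-s)\rho/\eta$ increases, and so do $\eta_1=c\eta$ and $\eta_1(\eta_1+\rho)=c^2\eta^2+c\eta\rho$.

Recall the Ward identity: the resolvent $R$ of a Hermitian matrix at $z$ satisfies $\sum_j|R_{ij}|^2=\sum_j|R_{ji}|^2=\im R_{ii}/\im z$. For $\omega\in\cU$, it gives $\sum_j|R^0_{ij}|^2=\rho/\eta_0\leq1/v$. Therefore
\[
|R^0_{ij}|\leq2,\qquad|m|\leq2,\qquad\sum_i|R^0_{ii'}|\ll\sqrt N,\qquad\eta_1\geq1/N.
\]
Define
\[
\kappa_s=1+\rho/\eta_s,\qquad Y_s=N\eta_s^2\kappa_s\geq\ell^{60},\qquad\Psi_s=\sqrt{\kappa_s/N}=\eta_s\kappa_sY_s^{-1/2}.
\]
Then $\Psi_s$ increases with $s$. Treating $\eta_s\leq1$ and $\eta_s>1$ separately, we see that $\Psi_s\ll\ell^{-30}$. Since $\partial_s\eta_s=-v\rho$, we also have
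\begin{equation}\label{eq-int}
\int_0^1s^{-1/2}\kappa_s\,ds\ll\ell,\qquad\int_0^s\kappa^2\ll\kappa_s.
\end{equation}
Finally, let $f_s(w)=\int\log(x-w)\,d\mu_s(x)$. Differentiating in $\omega$ and comparing at infinity shows that
\begin{equation}\label{eq-fs}
f_s(z_s)=f_0(\omega)+\tfrac12vsm^2.
\end{equation}

\medskip\noindent\emph{Step 2: the functions to be followed.}
Let $u_x=\frac1N\sum_y\re(\xi_{xy}\overline{\alpha_{xy}})$ and $\bar u=\frac1N\sum_xu_x$. The functions $\sqrt s\,u_x$ and $\sqrt s\,\bar u$ have $\cD=0$. They have $\nabla^*,\cQ\ll N^{-1}$ and $\nabla^*,\cQ\ll N^{-2}$ respectively. So Lemma~\ref{lm-path} gives
\begin{equation}\label{eq-u}
u^*:=\max_x|u_x|\ll\ell(sN)^{-1/2},\qquad\bar u\ll\ell s^{-1/2}N^{-1}.
\end{equation}
We also apply the lemma to the entries of $R=(H_s-z_s)^{-1}$ and to $F=\langle\log(H_s-z_s)\rangle$, for $\omega$ in a net of mesh $N^{-O(1)}$ in the region $|\omega|\leq2N^3$, $\eta_1\geq1/(2N)$. These functions and their derivatives are $N^{O(1)}$-Lipschitz in $\omega$ there. So \eqref{eq-path} holds for all $\omega\in\cU$ with $|\omega|\leq N^3$. For larger $\omega$, the quantities $R-R^0$ and $F-f_s(z_s)$ are $O(N^{-2})$, and the bounds on them below are trivial. They are also $O(N^{-2})$ at time $s_0$.

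Let $\Lambda_s=\max_{i,j}|R_{ij}-R^0_{ij}|$ and $\Theta_s=|\langle R\rangle-m|$. We claim that
\begin{equation}\label{eq-boot}
\Lambda_s\leq\ell^4\Psi_s\qquad\text{for all }\omega\in\cU\text{ and all }s.
\end{equation}
Assume this at all times before some $s_*$. We will show that $\Lambda_{s_*}\ll\ell^3\Psi_{s_*}$. Since the path is a right-continuous step function, this proves the claim. Steps 3 to 5 concern times $s<s_*$. At such times $|R_{ij}|\leq3$, and the Ward identity gives
\begin{equation}\label{eq-ward}
\sum_j|R_{ij}|^2=\sum_j|R_{ji}|^2\leq\frac{\rho+\Lambda_s}{\eta_s}\leq(1+\ell^{-1})\kappa_s.
\end{equation}

\medskip\noindent\emph{Step 3: the second-order term.}
Replacing $J_e$ by $a$, where $e=\{x,y\}$, adds to $H_s$ a matrix $X$ supported on $I_e=\{x,y,x',y'\}$. Let $i\mapsto i^*$ be the involution $x\leftrightarrow y'$, $y\leftrightarrow x'$ of $I_e$. The only non-zero entries of $X$ are the $X_{ii^*}$, of modulus at most $2\sqrt{s/N}$. Moreover
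\begin{equation}\label{eq-first}
\frac1{2s}\sum_e\E_aX=-\partial_sH_s.
\end{equation}
We have $(XRX)_{ij}=X_{ii^*}R_{i^*j^*}X_{j^*j}$. Write
\[
\frac1{2s}\sum_e\E_aXRX=D+P+Q,
\]
where $D$ contains the entries $(i,i)$, $P$ the entries $(i,i')$, and $Q$ all others. Then
\[
D_{xx}=D_{x'x'}=\sum_yV_{xy}R_{yy},\qquad P_{xx'}=\sum_yT_{xy}R_{y'y},\qquad P_{x'x}=\sum_y\overline{T_{xy}}R_{yy'},
\]
where, with $\phi=\phi_e(J_e)$,
\[
V_{xy}=\frac{\E_a|\phi_e(a)-\phi|^2}{2N}=\frac{1-\re(\phi\overline{\alpha_e})}N,\qquad
T_{xy}=\frac{\E_a(\phi_e(a)-\phi)^2}{2N}=\frac{\phi^2-2\alpha_e\phi+\beta_e}{2N}.
\]
By (B1) and Cauchy--Schwarz,
\[
\sum_yV_{xy}=v-u_x,\qquad\sum_y\Bigl|V_{xy}-\frac1N\Bigr|\leq\frac1\ell,\qquad\sum_y|T_{xy}|\leq\frac12+\frac2\ell.
\]
It follows that
\begin{equation}\label{eq-DP}
\|D-vm\|\leq\Theta_s+\frac{\Lambda_s}\ell+2u^*,\qquad\|P\|\leq\Bigl(\frac12+\frac2\ell\Bigr)\Lambda_s+O(N^{-1/2}).
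\end{equation}
Each entry of $Q$ comes from a single $e$, and $|Q_{ij}|\leq\frac2N|R_{i^*j^*}|$. So the Hilbert--Schmidt norm satisfies
\begin{equation}\label{eq-Q}
\|Q\|_{\rm HS}\leq\frac2N\|R\|_{\rm HS}\ll\Psi_s.
\end{equation}

\medskip\noindent\emph{Step 4: the logarithm.}
We have $\nabla_{e,a}F=\sum_{j\geq1}\frac{(-1)^{j-1}}j\langle(RX)^j\rangle$. These traces only involve the restriction of $RX$ to $I_e$, which has norm $O(\sqrt{s/N})$. Hence
\[
\nabla^*F\ll N^{-3/2},\qquad\cQ F\ll N^{-3}\|R\|_{\rm HS}^2+N^{-2}\ll\kappa_s/N^2.
\]
The terms $j\geq4$ contribute $O(1/N)$ to $\cD F$. Since $i^*\neq i$, each monomial in $\Tr(RX)^3$ contains an off-diagonal entry of $R$. So the term $j=3$ contributes
\[
\ll N^{-5/2}\Bigl(\sum_{i,j}|R_{ij}|+N\sum_i|R_{ii'}|\Bigr)\ll N^{-1/2}(\Psi_s+\Lambda_s).
\]
Using \eqref{eq-first}, we obtain
\[
\cD F=vm\langle R\rangle-\tfrac12\langle R(D+P+Q)\rangle+O(\ell^4\Psi_s^2).
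\]
By \eqref{eq-DP} and \eqref{eq-Q}, we have $\langle RP\rangle\ll(\Lambda_s+N^{-1/2})^2$ and $\langle RQ\rangle\ll\Psi_s^2$. Expanding around $m$ gives
\[
\langle RD\rangle=\frac1N\sum_{x,y}V_{xy}R_{xx}R_{yy}=vm^2+2vm(\langle R\rangle-m)+O(|\bar u|+u^*\Lambda_s+\Lambda_s^2).
\]
The terms in $\langle R\rangle$ cancel. With \eqref{eq-u}, this leaves
\[
\cD F=\tfrac12vm^2+O(\ell^8s^{-1/2}\kappa_s/N).
\]
By \eqref{eq-path}, \eqref{eq-int} and \eqref{eq-fs}, the holomorphic function $h_s(w)=\langle\log(H_s-w)\rangle-f_s(w)$ satisfies
\begin{equation}\label{eq-h}
h_s(w)\ll\ell^9/N\qquad\text{for all }w\in z_s(\cU).
\end{equation}

\medskip\noindent\emph{Step 5: the trace.}
We have $\Theta_s=|h_s'(z_s)|$. On the vertical ray above $z_s$, the bound \eqref{eq-h} holds by Step 1, and $h_s'''\ll\kappa_s/\eta_s$ by \eqref{eq-ward}. For $\delta>0$, Taylor's formula gives
\[
2i\delta h_s'(z_s)=-3h_s(z_s)+4h_s(z_s+i\delta)-h_s(z_s+2i\delta)+O(\delta^3\kappa_s/\eta_s).
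\]
With $\delta=\eta_sY_s^{-1/3}$, this yields $\Theta_s\ll\ell^9Y_s^{-1/6}\Psi_s\leq\Psi_s/\ell$.

\medskip\noindent\emph{Step 6: the entries.}
Expand $(H_s+X-z_s)^{-1}$ in a Neumann series. Let $R_{iI_e}$ and $R_{I_ej}$ denote the restrictions to $I_e$ of a row and a column of $R$. For $n\leq3$, the terms of order at least $n$ in $X$ contribute $O((s/N)^{n/2}\|R_{iI_e}\|\,\|R_{I_ej}\|)$ to the entry $(i,j)$. Each index lies in $N$ of the sets $I_e$. So \eqref{eq-ward} and \eqref{eq-first} give $\nabla^*R_{ij}\ll N^{-1/2}$ and
\begin{gather*}
\cD R_{ij}=\bigl(R(D-vm+P+Q)R\bigr)_{ij}+O(N^{-1/2}\kappa_s),\\
\cQ R_{ij}\ll\frac1N\sum_{k,l}|R_{ik}|^2|R_{lj}|^2+\frac1{N^2}\sum_e\|R_{iI_e}\|^2\ll\frac{\kappa_s^2}N.
\end{gather*}
By \eqref{eq-ward}, we have $|(RBR)_{ij}|\leq(1+\ell^{-1})\kappa_s\|B\|$ for any matrix $B$. Insert \eqref{eq-u}, \eqref{eq-DP}, \eqref{eq-Q} and Step 5 into \eqref{eq-path}, and use \eqref{eq-int}. For $s\leq s_*$, we get
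\[
\Lambda_s\leq O(\ell^2\Psi_s)+\Bigl(\frac12+O(\ell^{-1})\Bigr)\int_{s_0}^s\kappa_t\Lambda_t\,dt.
\]
The constant $\frac12$ is exactly what we can afford. Indeed, $\int_t^s\kappa\leq1+v^{-1}\log(\eta_t/\eta_s)$ and $\log(\eta_t/\eta_s)\ll\ell$, so
\[
\exp\Bigl(\Bigl(\frac12+O(\ell^{-1})\Bigr)\int_t^s\kappa\Bigr)\ll\Bigl(\frac{\eta_t}{\eta_s}\Bigr)^{1/2}\ll\frac{\Psi_s}{\Psi_t},
\]
where the last bound uses $\eta_t\kappa_t\leq\eta_s+2\rho\leq2\eta_s\kappa_s$. Gr\"onwall's inequality and \eqref{eq-int} now give $\Lambda_{s_*}\ll\ell^3\Psi_{s_*}$. This proves \eqref{eq-boot}, and hence \eqref{eq-h}, up to and including time $1$.

\medskip\noindent\emph{Step 7: conclusion.}
Let $\Delta=m_{\mu_J}-m_{\mu_1}=-h_1'$. For $z\in\Cc^+$, write $\eta=\im z$ and $Y(z)=N\eta(\eta+\im m_{\mu_1}(z))$, so that $z_1(\cU)=\{Y\geq\ell^{60}\}$.

If $Y(z)\geq6\ell^{60}$, then by Harnack's inequality the disc of radius $\eta/2$ around $z$ lies in $z_1(\cU)$. Cauchy's estimate gives $\Delta(z)\ll\ell^9/(N\eta)$. Otherwise, move upwards from $z$ until $Y=6\ell^{60}$. At the point reached, $\eta\im m_\mu\ll\ell^{60}/N$ for both $\mu=\mu_1$ and $\mu=\mu_J$. This quantity increases with $\eta$, so the same bound holds at $z$.

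Thus $\im\Delta\ll\ell^{60}/(N\eta)$ on all of $\Cc^+$. The gradient estimate for harmonic functions gives $\Delta'\ll\ell^{60}/(N\eta^2)$. Integrating vertically from infinity proves \eqref{eq-ll}. \qed

\section{Proof of Theorem \ref{th-main}}\label{sec-main}

\subsection{Deleting matchings}
From now on, $G=\Ff_p\times\Ff_p^\times$. Let $G'=\Ff_p\times\{y\mid y^r=1\}$. The quotient $G/G'$ is cyclic of order $N=(p-1)/r$. We use it as the index set of Section~\ref{sec-local}, and choose coset representatives $g_x$. Each coset of $G'$ contains $r$ elements of $S$, except $G'$ itself, which contains $r-1$.

For $e=\{x,y\}$ with $x+y\neq0$, let $\Omega_e=S\cap(g_x+g_y+G')$. For $a\in\Omega_e$, the edges $\{g,a-g\}$ with $g\in g_x+G'$ form a perfect matching between the cosets $x$ and $y$, with loops allowed if $x=y$. Let $M_{e,a}$ be its adjacency matrix. If $x+y=0$, let $\Omega_e$ be a singleton and $M_{e,a}=0$. Let $P_e$ be the projection onto the functions supported on the cosets $x$ and $y$, so that $\sum_eP_e$ is $N$ times the identity.

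Let $A$ be the adjacency matrix of $\Gamma_p$. A labelling $J$ defines a subgraph $\Gamma$ with adjacency matrix $A-\sum_eM_{e,J_e}$. It is $K_{2,3}$-free, and it is regular of degree
\[
d=p-2-(N-1)=(r-1)N.
\]

The average $\bar A=A-\sum_e\E_aM_{e,a}$ has entries $w(g+g')$, where $w=(1-\frac1r)\mathbf 1_S+\frac1r\mathbf 1_{S\cap G'}$. If $b$ is the restriction to $G'$ of a character $\gamma$, then
\[
\bar A\gamma=\widehat w(\gamma)\bar\gamma,\qquad\widehat w(\gamma)=\Bigl(1-\frac1r\Bigr)\widehat S(\gamma)+c_b,\qquad c_b=\frac1r\sum_{g\in S\cap G'}b(g)\in[-1,1].
\]
So $\bar A$ has norm at most $2\sqrt p+1$ on the orthogonal complement of the constants. Theorem~\ref{th-main}\,(2) therefore holds for any labelling satisfying \eqref{eq-norm}.

Let $b$ run over the $r(p-1)$ characters of $G'$ that are non-trivial on the factor $\Ff_p$, and let $\E_b$ be the average over them. Let $\mathcal V_b$ be the span of the $N$ characters of $G$ that extend $b$. It has an orthonormal basis whose $x$-th vector is supported on $g_x+G'$, where it is the positive multiple of $g\mapsto b(g-g_x)$. We give $\mathcal V_{\bar b}$ the conjugate basis, with primed indices. On $\mathcal V_b\oplus\mathcal V_{\bar b}$, the adjacency operator of $\Gamma$ is $\sqrt N\,H(J)$, for the block defined by
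\[
[\Phi_0]=\bar A/\sqrt N,\qquad\phi_e(a)=-\overline{b(a-g_x-g_y)}
\]
(with $\phi_e=1$ if $x+y=0$).

These blocks are admissible. The modulus $|\alpha_{xy}|$ depends only on $x+y$, so $\theta=\theta_b$ does not depend on $x$. For $x+y\neq0$, the number $-r\alpha_{xy}$ is the entry $(x,y')$ of $A$, which has norm at most $2\sqrt p$ on this space. Hence $N\theta_b\leq4p/r^2+1$, and $\theta_b\leq6/r\leq\ell^{-2}$. The same argument for $b^2$ bounds $\beta$, which proves (B1).

For (B2), note that $\bar A$ is the product of a convolution operator and the reflection $g\mapsto-g$, and that these commute. So its resolvent has the form $B_1+B_2\circ(\text{reflection})$, where $B_1$ and $B_2$ are convolution operators. It follows that $R^0$ has constant diagonal, and that $|R^0_{xy'}|$ and $|R^0_{x'y}|$ depend only on $x+y$. As $x\mapsto2x$ is at most two-to-one, and all rows of $R^0$ have the same norm, (B2) holds.

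We let $J$ be the labelling given by Proposition~\ref{pr-local}. Let $\mu_b$ be the empirical measure of the numbers $\pm\widehat w(\gamma)/\sqrt d$ for $\gamma$ extending $b$. Set
\[
\tau_b=\frac{1-\theta_b}{r-1},\qquad\nu_b=\mu_b\boxplus\mathrm{sc}_{\tau_b}.
\]
The spaces $\mathcal V_b$ account for all but a proportion $1/p$ of the spectrum. Rescaling \eqref{eq-ll} therefore gives
\begin{equation}\label{eq-blocks}
m_{\mu_\Gamma}(z)=\E_b\,m_{\nu_b}(z)+O\Bigl(\frac{r^{21}}{p\im z}\Bigr).
\end{equation}

\subsection{Averaging over the blocks}
Our bounds place a typical $\mu_b$ only within about $p^{-1/2}$ of a semicircle law, but the deviations cancel on average. Let $\sigma=\sqrt{1-1/r}$, and let $I$ be the set of real numbers within $1/(20r^2)$ of $[-2\sigma,2\sigma]$. For a function $\varphi$ on $I$, set
\[
\Delta_b(\varphi)=\int\varphi\,d\mu_b-\int\varphi(\sigma x)\,d\musc(x).
\]

\begin{lemma}\label{lm-avg}
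There are numbers $\delta_b\geq p^{-1/2}$ with $\E_b\delta_b^2\ll r/p$ such that, for every even function $\varphi$ with $\|\varphi\|_{C^8(I)}\leq1$,
\[
\Delta_b(\varphi)\ll\delta_b,\qquad\E_b\Delta_b(\varphi)\ll1/p.
\]
The same two bounds hold with $\tau_b-1/r$ in place of $\Delta_b(\varphi)$.
\end{lemma}

\begin{proof}
Let $y_\gamma=\widehat S(\gamma)/\sqrt p$, and let $a_k(b)$ be the average of $U_k(y_\gamma)$ over the $\gamma$ extending $b$. For $g\in G'$, we have
\begin{equation}\label{eq-ak}
\E_b\,a_k(b)\overline{b(g)}=\frac p{p-1}K_k(g).
\end{equation}
For even $k\geq2$, Parseval's identity and Proposition~\ref{pr-moments} give $\E_b|a_k(b)|^2\ll|G'|k^4/p^2=rk^4/p$. Hence
\[
\delta_b=p^{-1/2}+\sum_{k\geq2\text{ even}}k^{-4}|a_k(b)|
\]
satisfies $\E_b\delta_b^2\ll r/p$.

We have $\widehat w(\gamma)/\sqrt d=\sigma y_\gamma+c_b/\sqrt d+O(1/p)\in I$. Expand $\varphi(\sigma y)=\sum s_kU_k(y)$ and $\varphi'(\sigma y)=\sum s_k'U_k(y)$. Then $s_k,s_k'\ll k^{-7}$, and Taylor's formula gives
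\[
\Delta_b(\varphi)=\sum_{k\geq2\text{ even}}s_ka_k(b)+\frac{c_b}{\sqrt d}\sum_{k\text{ odd}}s'_ka_k(b)+O(1/p).
\]
This is $O(\delta_b)$. By \eqref{eq-ak} and Proposition~\ref{pr-moments}, we have $\E_ba_k(b)\ll k^2/p$ for even $k$, and $\E_bc_ba_k(b)\ll k^2p^{-1/2}$ for odd $k$. So $\E_b\Delta_b(\varphi)\ll1/p$.

Finally, the entry $(x,y')$ of $\bar A$ has modulus $(r-1)|\alpha_{xy}|$ if $x+y\neq0$, and at most $r$ otherwise. Thus $\int x^2d\mu_b=(r-1)\theta_b+O(r^2/p)$, which gives
\[
\tau_b=\frac1r-\frac{\Delta_b(x^2)}{(r-1)^2}+O(1/p).\qedhere
\]
\end{proof}

\begin{lemma}\label{lm-linear}
For $z\in\Cc^+$ and $D=|z^2-4|^{1/2}$, we have
\[
\E_b\,m_{\nu_b}(z)-m_{\musc}(z)\ll r^{O(1)}p^{-1}(D^{-1}+D^{-3}).
\]
\end{lemma}

\begin{proof}
Write $m=m_{\musc}(z)$ and $u=m_{\nu_b}(z)$. Then $m^2+zm+1=0$ and $|m|\leq1$, and $\zeta=2m+z$ has modulus $D$. The point
\[
\omega_*=z+\frac mr=-\sigma\Bigl(\sigma m+\frac1{\sigma m}\Bigr)
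\]
is at distance at least $(1-\sigma)^2\geq1/(4r^2)$ from $[-2\sigma,2\sigma]$. Let $\varphi_\omega(x)=\omega/(x^2-\omega^2)$ be the even part of $1/(x-\omega)$. For $|\omega-\omega_*|\leq1/(10r^2)$, the functions $\varphi_\omega$ and $\partial_\omega\varphi_\omega$ have norm $O(r^{20}/(1+|\omega|))$ in $C^8(I)$. Set
\[
E_b=(2\sigma^2m+\omega_*)\Delta_b(\varphi_{\omega_*})-(\tau_b-1/r)m^2.
\]
By Lemma~\ref{lm-avg}, $E_b\ll r^{20}\delta_b$ and $\E_bE_b\ll r^{20}/p$. It therefore suffices to prove that
\begin{equation}\label{eq-second}
u-m-E_b/\zeta\ll r^{O(1)}\delta_b^2(D^{-1}+D^{-3}).
\end{equation}
We have $|u|+|m|\ll\sqrt r/(1+|z|)\ll\sqrt r/D$. So \eqref{eq-second} is trivial if $\delta_b\geq r^{-24}$, and we assume $\delta_b<r^{-24}$.

By \eqref{eq-subord}, $u=m_{\mu_b}(\omega)$ with $\omega=z+\tau_bu$. Suppose for the moment that $|u-m|\leq1/(40r)$. Then $|\omega-\omega_*|\leq1/(10r^2)$. With $\Delta=\Delta_b(\varphi_\omega)$, the number $u-\Delta$ is the Stieltjes transform at $\omega$ of the semicircle law of variance $\sigma^2$. Thus $\sigma^2(u-\Delta)^2+\omega(u-\Delta)+1=0$, which rearranges to
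\begin{equation}\label{eq-stab}
(u-m)(u-m+\zeta)=(2\sigma^2u+\omega)\Delta-\sigma^2\Delta^2-(\tau_b-1/r)u^2.
\end{equation}
The right-hand side has modulus at most $\varepsilon=r^{21}\delta_b$, and it equals $E_b+O(r^{O(1)}\delta_b(\delta_b+|u-m|))$.

Now let $z$ descend from infinity along a vertical line, so that $D$ decreases. At first $u-m$ is close to $0$. While $D^2>4\varepsilon$, equation \eqref{eq-stab} rules out $|u-m|=D/2$. By continuity $|u-m|<D/2$, and hence $|u-m|\leq2\varepsilon/D$. Once $D^2\leq4\varepsilon$, the same equation gives $|u-m|\leq3\sqrt\varepsilon$. In both cases,
\[
|u-m|\leq\min(3\sqrt\varepsilon,6\varepsilon/D).
\]
Since $3\sqrt\varepsilon<1/(40r)$, our temporary assumption never fails. Inserting $|u-m|\leq6\varepsilon/D$ in \eqref{eq-stab} and dividing by $\zeta$ gives \eqref{eq-second}.
\end{proof}

Since $D\geq\im z$, the local law \eqref{eq-local} follows from \eqref{eq-blocks} and Lemma~\ref{lm-linear}.

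It remains to prove (3). By (2), both $\mu_\Gamma$ and $\musc$ are supported in $[-3,3]$. So $W_1(\mu_\Gamma,\musc)$ is the distance in $L^1([-3,3])$ between their distribution functions. Convolving these with the Poisson kernel of width $\eta$ changes the distance by $O(\eta\log(1/\eta))$. The smoothed distribution function of a measure $\mu$ has $\eta$-derivative $\frac1\pi\re m_\mu(x+i\eta)$, and it tends to $1/2$ as $\eta\to\infty$. Taking $\eta=1/p$, we find
\[
W_1(\mu_\Gamma,\musc)\ll\frac{\log p}p+\int_{-3}^3\int_{1/p}^\infty|m_{\mu_\Gamma}-m_{\musc}|(x+iy)\,dy\,dx.
\]
For $y\geq p$, the integrand is $O(y^{-2})$. For $y\leq p$, we use \eqref{eq-local} and the fact that $|z^2-4|^{-3/2}$ is integrable in the plane. The total is $O(r^{O(1)}/p)$, which completes the proof of Theorem~\ref{th-main}. \qed

\section{Variants}\label{sec-variants}

We finish by determining how dense a graph with semicircular spectrum can be if it avoids $K_{2,3}$ or $C_4=K_{2,2}$. The $C_4$-free graphs of \cite[\S5]{FFKW} have degree of order $\sqrt n$, and their limiting spectra are not semicircular. The next result shows that this cannot be avoided, but that an arbitrarily slow loss of density is enough to restore the semicircle law.

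\begin{theorem}\label{th-density}
\begin{enumerate}
\item Fix $t\geq1$. Consider a sequence of $K_{2,t+1}$-free regular graphs $\Gamma$, with $n$ vertices and degree $d$, such that $\mu_\Gamma\to\musc$ weakly. Then $\limsup d^2/n\leq t-1$. In particular, $d\leq(1+o(1))\sqrt n$ for $K_{2,3}$-free graphs, and $d=o(\sqrt n)$ for $C_4$-free graphs.
\item Let $q$ be a power of a fixed prime $\geq11$, and let $V\subset\Ff_q$ be an additive subgroup of index $R$. Let $\Gamma$ be the graph on $\Ff_q\times\Ff_q\times(\Ff_q/V)$ in which two vertices are adjacent when their sum has the form $(x,x^2,x^3+V)$. Then $\Gamma$ is $C_4$-free and regular of degree $d=q=\sqrt{n/R}$. Its non-trivial eigenvalues satisfy $|\lambda|\leq2\sqrt d$, and $\mu_\Gamma\to\musc$ as $R\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $A$ be the adjacency matrix. The off-diagonal entries of $A^2$ lie in $[0,t]$ and have sum $nd(d-1)$. So $\Tr A^4\leq(1+t)nd^2$, and
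\[
\int x^4\,d\mu_\Gamma=\frac{\Tr A^4-d^4}{(n-1)d^2}\leq\frac n{n-1}\Bigl(1+t-\frac{d^2}n\Bigr).
\]
By weak convergence, $n\to\infty$ and the lower limit of the left-hand side is at least $\int x^4d\musc=2$.

(2) If $x\neq x'$, the pair $(x-x',x^2-x'^2)$ determines $x$ and $x'$. So $\Gamma$ is $C_4$-free. The non-trivial eigenvalues are the numbers
\[
\pm\Bigl|\sum_{x\in\Ff_q}\psi(ax+bx^2+cx^3)\Bigr|,
\]
where $(a,b,c)\neq0$ is taken up to sign, and $c$ lies in the annihilator of $V$, which has order $R$. Weil's bound gives $|\lambda|\leq2\sqrt q$.

The triples with $c=0$ form a proportion at most $1/R$ of all triples. For fixed $b$ and $c\neq0$, translating $x$ by $-b/(3c)$ removes the quadratic term and shifts $a$ by a constant. By a theorem of Katz \cite[Th.\,19,\ Cor.\,20]{KaB}, the sums $q^{-1/2}\sum_x\psi(ax+cx^3)$, for $a\in\Ff_q$, become equidistributed for $\musc$ as $q\to\infty$, for any choice of $c\in\Ff_q^\times$. Since $\musc$ is symmetric, the result follows.
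\end{proof}

\end{document}
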